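\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Int}{\operatorname{Int}}

\title{On the Wiener-Hopf compactification of semialgebraic and totally positive semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a closed, solid, semialgebraic submonoid of a connected real linear semialgebraic group. We prove that its Wiener-Hopf $C^*$-algebra is of type I, and we express the $K$-groups and all index maps by equivariant topological $K$-theory. For the nonnegative unipotent semigroups of Lusztig and of Guichard and Wienhard, we show that the Wiener-Hopf compactification is the nonnegative part of the flag variety. The Wiener-Hopf algebras of these semigroups, and of the nonnegative semigroups in the ambient simple groups, are $KK$-contractible. For split groups the index maps are given by the Bruhat order. Symmetric cones form the commutative case.
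\end{abstract}

\noindent{\bf AMS Classification No.:} Primary 46L80; Secondary 47B35, 22E46, 14P10.

\section{Introduction}

Let $G$ be a locally compact group with left regular representation $\lambda$. Let $P\subset G$ be a closed submonoid which is solid, meaning that its interior is dense in it. Compressing convolution by $f\in C_c(G)$ to $L^2(P)$ gives the Wiener-Hopf operator
\[
W_f=1_P\,\lambda(f)\,1_P .
\]
These operators generate the Wiener-Hopf algebra $\W(P)$. The classical case $P=[0,\infty)$ suggests three questions. Is $\W(P)$ of type I, so that it has a symbol calculus? What are the index maps of this calculus? What are the $K$-groups of $\W(P)$?

Muhly and Renault \cite{MR82} and Nica \cite{Nic87} described $\W(P)$ by a groupoid whose unit space is a compactification of $P$. This approach has been very successful for convex cones. Composition series for polyhedral and symmetric cones are found in \cite{MR82}. Index theorems were proved by Upmeier \cite{Upm88} for symmetric cones, and by Alldridge and Johansen \cite{AJ08} for a larger class. Alldridge \cite{All11} showed that the index maps of a polyhedral cone form the cellular complex of its base, and deduced that $\W(P)$ is $KK$-contractible. Sundar \cite{Sun16} identified the compactification of a symmetric cone with the order interval $[-1,1]$ of its Jordan algebra, and proved that the $K$-groups vanish.

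In noncommutative Lie groups the groupoid model is available \cite{HN95a,RS15}, but the three questions have been studied one example at a time. Nica \cite{Nic90} treated a semigroup in the Heisenberg group, and Hilgert and Neeb \cite{HN95b} analysed the groupoids of ordered symmetric spaces. Sundar \cite{Sun16} computed the $K$-theory for the $ax+b$-semigroup, and suggested that compactifications should be useful for further semigroups that are not cones. We know of no earlier general answer to any of the three questions in this setting.

Our first result, Theorem \ref{general}, answers them for every semigroup defined by polynomial inequalities in a connected linear semialgebraic group. The algebra $\W(P)$ is of type I, its spectrum is described by orbits and stabilizers, and
\[
K_i(\W(P))\cong K^i_K\big(Y(P)\times \mathfrak g/\mathfrak k\big).
\]
Here $K$ is a maximal compact subgroup of $G$, and $Y(P)$ is the union of the translates of the Wiener-Hopf compactification. The same formula holds for the subquotients attached to invariant subsets of $Y(P)$, and it computes the index maps. The group need not be amenable, and no Ore condition is imposed. The theorem applies, for instance, to the matrices with nonnegative entries in $SL_n(\R)$ or in the upper unitriangular group, and to every solid semigroup of the form $\{g:gC\subset C\}$ with $C$ closed and semialgebraic.

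We then evaluate the formula for the semigroups of total positivity. Guichard and Wienhard \cite{GW25} showed that symmetric cones and Lusztig's semigroups $U_{\geq0}$ \cite{Lus94} are two of the four families of \emph{positive structures} on simple Lie groups. For every positive structure we prove the following.
\begin{enumerate}
\item[(1)] The Wiener-Hopf compactification of $U_{\geq0}$ is the nonnegative part of the flag variety (Theorem \ref{flag}). In particular, the totally nonnegative flag variety is determined by the semigroup alone.
\item[(2)] The algebras $\W(U_{\geq0})$ and $\W(G_{\geq0})$ are $KK$-contractible (Corollary \ref{vanishing} and Theorem \ref{reductive}). The second case includes the totally nonnegative matrices in $SL_n(\R)$.
\item[(3)] For split groups, $\W(U_{\geq0})$ has a composition series indexed by the Weyl group, and its index maps are the signed covering relations of the Bruhat order (Theorem \ref{bruhat}).
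\end{enumerate}
When $U$ is commutative, (1) and the first half of (2) are the results of \cite{Sun16} on symmetric cones. Statement (3) is a noncommutative counterpart of \cite{All11}.

Theorem \ref{general} rests on the observation that $Y(P)$ is itself a semialgebraic $G$-space, which we derive from a theorem of Lion and Speissegger \cite{LS04}. The passage from single orbits to a stratified space follows a strategy of Chabert, Echterhoff and Nest \cite{CEN03}. The idea of obtaining (2) by contracting an open part of the compactification is Sundar's. Positive structures and their flag varieties are studied further in \cite{GW26}, whose results we do not need.

\section{Preliminaries}

Let $G$ be locally compact and second countable, let $P\subset G$ be a closed solid submonoid, and put $\Omega=\Int P$. Write $\mathcal C(G)$ for the compact metrizable space of closed subsets of $G$ with the Fell topology. The group acts on it by left translation.

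\begin{dfn}
Let $Y(P)$ be the closure of $\{gP^{-1}:g\in G\}$ in $\mathcal C(G)$, with the empty set removed. Put
\[
X(P)=\{A\in Y(P):e\in A\},\qquad X_0(P)=\{A\in Y(P):A\cap\Omega\neq\emptyset\}.
\]
The compact space $X(P)$ is the \emph{Wiener-Hopf compactification} of $P$.
\end{dfn}

The next lemma shows that this is the compactification of \cite{MR82,Sun16}, with left and right exchanged. The lemma and the proposition after it are essentially known \cite{MR82,Nic87,HN95a,RS15}. We give proofs because our semigroups need not be Ore.

\begin{lmma}\label{solid}
\begin{enumerate}
\item[(1)] Every $A\in Y(P)$ is the closure of its interior, and $\partial A$ is Haar null.
\item[(2)] If $A_n\to A$ in $Y(P)$, then $1_{A_n}\to1_A$ almost everywhere.
\item[(3)] $X(P)$ is the closure of $\{aP^{-1}:a\in P\}$. The set $X_0(P)$ is open in $Y(P)$, equals $\{A:e\in\Int A\}$, and meets every orbit.
\end{enumerate}
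\end{lmma}

\begin{proof}
The inclusion $AP^{-1}\subset A$ passes to limits, so $A\Omega^{-1}\subset\Int A$. As $e\in\overline\Omega$, the interior of $A$ is dense in $A$. Moreover $(\partial A)^{-1}\partial A$ misses $\Omega$, so it is not a neighbourhood of $e$. By the Steinhaus-Weil theorem, $\partial A$ is null.

If $g\in\Int A$, the open set $g\Omega$ meets $A$. It therefore meets $A_n$ for large $n$, and then $g\in A_n$. If $g\notin A$, then $g\notin A_n$ for large $n$. This proves (2).

If $g_nP^{-1}\to A$ and $e\in A$, choose $a_n\in g_nP^{-1}$ with $a_n\to e$. Then $a_n^{-1}g_n\in P$ and $a_n^{-1}g_nP^{-1}\to A$. The remaining claims follow from $A\Omega^{-1}\subset\Int A$ and $e\in\overline\Omega$.
\end{proof}

Let $B=C_0(Y(P))\rtimes_rG$. For $A\in Y(P)$, the regular representation $\pi_A$ of $B$ on $L^2(G)$ is given by
\[
\pi_A(k)\xi(g)=\int_G k(h,gA)\,\xi(h^{-1}g)\,dh,\qquad k\in C_c(G\times Y(P)).
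\]
Let $p_A$ be multiplication by $1_{A^{-1}}$. The orbit of $P^{-1}$ is dense, so $\pi_{P^{-1}}$ is faithful. We identify $B$ with its image under $\pi_{P^{-1}}$, and write $p=p_{P^{-1}}=1_P$.

\begin{ppsn}\label{morita}
We have $\W(P)=\overline{pBp}$, and $\overline{pB}$ is a Morita equivalence between $\W(P)$ and $B$. Under this equivalence $\pi_A$ corresponds to the representation $W_f\mapsto p_A\lambda(f)p_A$ on $L^2(A^{-1})$.
\end{ppsn}

\begin{proof}
A direct computation gives $\pi_A(k)p_A\pi_A(k')=\pi_A(k'')$, where
\begin{equation}\label{product}
k''(h,C)=\int_C k(a,C)\,k'(a^{-1}h,a^{-1}C)\,da .
\end{equation}
By Lemma \ref{solid}(2), $k''\in C_c(G\times Y(P))$. Thus $BpB\subset B$. The closed span of $BpB$ is an ideal containing $B\varphi B$ for every $\varphi\in C_c(X_0(P))$. Since $X_0(P)$ meets every orbit, this ideal is $B$. Hence $\overline{pB}$ is an imprimitivity bimodule between $\overline{pBp}$ and $B$. The map $pb\otimes\xi\mapsto p_A\pi_A(b)\xi$ identifies the representation induced from $\pi_A$ with $pbp\mapsto p_A\pi_A(b)p_A$.

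Taking $k(h,C)=f(h)\varphi(C)$ with $\varphi=1$ on $X(P)$ shows that $W_f\in pBp$. Conversely, for $\Phi\in C_c(G\times G)$ consider the compression to $L^2(P)$ of the operator with kernel $(h,C)\mapsto\int_C\Phi(a,h)\,da$. If $\Phi(a,h)=f(a)f'(a^{-1}h)$, this compression is $W_fW_{f'}$, by \eqref{product}. Such $\Phi$ span a subspace which is dense for the inductive limit topology, so the compression lies in $\W(P)$ for every $\Phi$.

Let $C(X(P))$ act on $L^2(P)$ by multiplication. Taking $\Phi=F\otimes f$ gives $\varphi_FW_f\in\W(P)$, where $\varphi_F(C)=\int_CF$. Thus the closed unital algebra $\{\varphi\in C(X(P)):\varphi\W(P)\subset\W(P)\}$ contains every $\varphi_F$. The real functions $\varphi_F$ separate points, by Lemma \ref{solid}(1), so this algebra is all of $C(X(P))$. The operators $\varphi W_f$ span a dense subspace of $pBp$, and the proof is complete.
\end{proof}

Now let $G$ be a connected Lie group with maximal compact subgroup $K$, and put $V=\mathfrak g/\mathfrak k$. Such a group is exact \cite{KW99}. Hence, for a locally closed invariant set $Z\subset Y(P)$, the algebra $C_0(Z)\rtimes_rG$ is a subquotient of $B$. We write $\W_Z$ for the corresponding subquotient of $\W(P)$. Topological $K$-theory is always taken with compact supports. We use two results.
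\begin{enumerate}
\item[(K1)] Kasparov's idempotent $\gamma\in KK^G(\mathbb C,\mathbb C)$ acts on $K_*(D\rtimes_rG)$ for every separable $G$-algebra $D$. Its range is the range of the Baum-Connes assembly map, and is isomorphic to $K_*((D\otimes C_0(V))\rtimes K)$. The action and the isomorphism are natural in $D$ \cite{Kas88,CEN03}.
\item[(K2)] If $H\subset G$ is closed and has finitely many components, then $\gamma$ acts as the identity on $K_*(C_0(G/H)\rtimes_rG)$. This is the Connes-Kasparov theorem for $H$ \cite{CEN03}, combined with the induction theorem of \cite{CE01}.
\end{enumerate}
Connecting maps can be written in terms of mapping cones, so the constructions in (K1) commute with them up to sign.

For the basic facts of semialgebraic geometry (dimension, choice functions and triangulation) we refer to \cite{vdD98}. We also use the following two theorems.
\begin{enumerate}
\item[(S1)] Every bounded semialgebraic family of nonempty compact subsets of $\R^m$ is contained in a semialgebraic family $(A_t)_{t\in T}$ of compact sets such that $T$ is compact and $t\mapsto A_t$ is continuous for the Hausdorff metric \cite{LS04}.
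\item[(S2)] If $T$ is compact and semialgebraic, then every closed semialgebraic equivalence relation on $T$ is given by the fibres of a continuous semialgebraic map $T\to\R^l$ (\cite{Bru87}; see also \cite[Chapter 10]{vdD98}).
\end{enumerate}

Finally we recall positive structures \cite{GW25}. Let $G$ be a connected simple linear Lie group. A set $\Theta$ of simple restricted roots determines opposite parabolic subgroups $Q=LU$ and $Q^-=LU^-$, and irreducible $L$-submodules $\mathfrak u_\alpha\subset\mathfrak u$ for $\alpha\in\Theta$. A \emph{positive structure} is a choice of a closed pointed convex cone $c_\alpha\subset\mathfrak u_\alpha$, solid and invariant under the identity component $L^\circ$, for each $\alpha\in\Theta$. Positive structures exist for four families: split groups, Hermitian groups of tube type, groups locally isomorphic to $SO(p,q)$ with $3\le p<q$, and the real forms with restricted root system $F_4$.

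The groups $Q$ and $Q^-$ are then conjugate. Let $\mathcal F=G/Q$, and let $\infty$ and $o$ be the flags fixed by $Q$ and $Q^-$. Write $x\pitchfork y$, and call $x$ and $y$ transverse, if $(x,y)\in G\cdot(o,\infty)$. This relation is open and symmetric. The orbit maps identify $U$ with the open set $Uo$ of flags transverse to $\infty$, and $U^-$ with the open set $U^-\infty$ of flags transverse to $o$.

Let $N=U_{\geq0}$ be the semigroup generated by the sets $\exp c_\alpha$, and let $\Omega$ be its interior in $U$. The following is proved in \cite[Theorems 1.3 and 1.4, and Section 13]{GW25}.
\begin{enumerate}
\item[(P1)] $N$ is closed, solid and invariant under conjugation by $L^\circ$. Also $N\Omega\cup\Omega N\subset\Omega$.
\item[(P2)] $\Omega=\exp(\Int c_{\alpha_1})\cdots\exp(\Int c_{\alpha_n})$ for a suitable finite sequence in $\Theta$. The set $D=\Omega o$ is a connected component of the set of flags transverse to both $o$ and $\infty$.
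\item[(P3)] The same statements hold for the opposite semigroups $\Omega^-\subset N^-\subset U^-$, and $\Omega^-\infty=D$.
\end{enumerate}

We record some consequences, each of which has an analogue for $N^-$. The semigroup $N$ is path connected, and it is semialgebraic by (P2). Let $H_\Theta$ be the central element of $\mathfrak l$ which acts as the identity on every $\mathfrak u_\alpha$, and let $\delta_t$ be conjugation by $\exp tH_\Theta$. Since $\delta_{-t}(g)\to e$ as $t\to\infty$ and $\Omega$ is open,
\begin{equation}\label{ore}
\delta_t(a)g\in\Omega\quad\text{and}\quad g\delta_t(a)\in\Omega\qquad(a\in\Omega,\ g\in U,\ t\text{ large}).
\end{equation}
In particular $U=\Omega^{-1}\Omega=\Omega\Omega^{-1}$.

Next choose a homomorphism $\chi:U\to\R$ whose differential is positive on each $c_\alpha\setminus\{0\}$. Write $u\in N$ as a product of exponentials from the cones. This gives $\chi(u)\geq c\,d(e,u)$ for a left invariant Riemannian distance $d$ and a constant $c>0$. So $\chi$ is nonnegative and proper on $N$, and $N\cap N^{-1}=\{e\}$.

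\section{The Wiener-Hopf compactification of a semialgebraic semigroup}

In this section $G$ is a connected semialgebraic subgroup of $GL_n(\R)$, and $P\subset G$ is a closed, solid, semialgebraic submonoid. We write $Y=Y(P)$.

\begin{ppsn}\label{tame}
The space $Y\cup\{\emptyset\}$ is homeomorphic to a compact semialgebraic set, in such a way that the action of $G$ is semialgebraic.
\end{ppsn}

\begin{proof}
Embed $G$ as a closed subset of a Euclidean space by $g\mapsto(g,g^{-1})$, and embed that space in a sphere by stereographic projection. Adjoining the pole to every closed subset of $G$ turns the Fell topology into the topology of the Hausdorff metric.

Apply (S1) to the family $(gP^{-1})_{g\in G}$. Replace $T$ by the closure of the set of those $t$ for which $A_t$ is a translate of $P^{-1}$. Then $t\mapsto A_t$ maps $T$ continuously onto the closure of the orbit of $P^{-1}$. The relation $A_t=A_{t'}$ is closed and semialgebraic. By (S2) and compactness, the orbit closure is homeomorphic to a semialgebraic image of $T$. The graph of the action is the image of the semialgebraic set $\{(g,t,t'):gA_t=A_{t'}\}$. If $\emptyset$ is not in the orbit closure, we add it as an isolated point.
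\end{proof}

\begin{lmma}\label{orbits}
\begin{enumerate}
\item[(1)] Every orbit in $Y$ is locally closed, and its closure is obtained by adding orbits of smaller dimension.
\item[(2)] Every stabilizer has finitely many components and is of type I.
\item[(3)] There are closed invariant sets $Y=Y_0\supset Y_1\supset\dots\supset Y_r=\emptyset$ and a map $f:Y\to\R^l$, continuous on each $Y_j\setminus Y_{j+1}$, whose nonempty fibres are the orbits.
\end{enumerate}
\end{lmma}

\begin{proof}
An orbit $O$ is semialgebraic, so the closure of $\overline O\setminus O$ has smaller dimension than $O$. This closure is invariant, hence disjoint from $O$. This proves (1).

A stabilizer is a semialgebraic group. So it has finitely many components, and it is open and of finite index in the group of real points of its Zariski closure. It is of type I by Dixmier's theorem \cite{Dix57}.

For (3), let $f$ be a semialgebraic map which selects one point from each orbit. Given $Y_j$, let $Y_{j+1}$ be the closure of the set of points at which $f|_{Y_j}$ is discontinuous. This set is semialgebraic and has smaller dimension than $Y_j$. It is invariant because $f$ is.
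\end{proof}

For a locally closed invariant set $Z\subset Y$, put
\[
\mathsf h(Z)=(1-\gamma)K_*(C_0(Z)\rtimes_rG).
\]
By exactness of $G$ and (K1), every open invariant subset of $Z$ gives a six-term exact sequence for $\mathsf h$. By exactness and the continuity of $K$-theory, $\mathsf h$ turns increasing unions of open invariant sets, and decreasing intersections of closed invariant sets, into direct limits.

\begin{lmma}\label{fibres}
Let $f:Z\to\R^l$ be continuous and invariant. If $\mathsf h(f^{-1}(t))=0$ for all $t$, then $\mathsf h(Z)=0$.
\end{lmma}

\begin{proof}
Treating one coordinate at a time, we may assume $l=1$. Write $Z_I=f^{-1}(I)$. For $a<c<b$, the vanishing of $\mathsf h(Z_{\{c\}})$ shows that restriction is an isomorphism
\[
\mathsf h(Z_{[a,b]})\longrightarrow \mathsf h(Z_{[a,c]})\oplus \mathsf h(Z_{[c,b]}).
\]
Suppose that $\mathsf h(Z_{[a,b]})$ contains a nonzero class. Repeated bisection gives nested intervals $I_n$, shrinking to a point $t$, on each of which the class remains nonzero. This contradicts $\varinjlim \mathsf h(Z_{I_n})=\mathsf h(Z_{\{t\}})=0$. Hence $\mathsf h(Z_{[a,b]})=0$. Removing the two end fibres gives $\mathsf h(Z_{(a,b)})=0$, and $Z$ is the increasing union of the sets $Z_{(-n,n)}$.
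\end{proof}

\begin{thm}\label{general}
Let $G\subset GL_n(\R)$ be a connected semialgebraic group with maximal compact subgroup $K$, and let $V=\mathfrak g/\mathfrak k$. Let $P\subset G$ be a closed, solid, semialgebraic submonoid.
\begin{enumerate}
\item[(1)] $\W(P)$ is of type I. As a set, its spectrum is the disjoint union, over the orbits in $Y(P)$, of the reduced duals of the stabilizers.
\item[(2)] For every locally closed invariant set $Z\subset Y(P)$ there are isomorphisms
\[
K_i(\W_Z)\cong K^i_K(Z\times V),\qquad i=0,1 .
\]
If $O\subset Z$ is open and invariant, they carry the six-term sequence of $0\to\W_O\to\W_Z\to\W_{Z\setminus O}\to0$ to the topological six-term sequence, up to signs.
\item[(3)] If $G$ is unipotent, then $K_i(\W(P))\cong K^{i+\dim G}(Y(P))$, and this group is finitely generated. Moreover $\W(P)$ has a composition series with at most $\dim G+1$ subquotients, all of them liminary.
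\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{orbits}, the orbits are locally closed and the stabilizers are of type I. Therefore every irreducible representation of $C_0(Y)\rtimes G$ lives on one orbit, and this algebra is of type I \cite[Chapter 8]{Wil07}. So are its quotient $B$ and the Morita equivalent algebra $\W(P)$. The subquotient of $B$ attached to an orbit $G/H$ is Morita equivalent to $C_r^*(H)$. This gives (1).

By (K2) and Lemma \ref{orbits}(2), $\mathsf h$ vanishes on every orbit. By Lemmas \ref{orbits}(3) and \ref{fibres}, it vanishes on each set $Z\cap(Y_j\setminus Y_{j+1})$. The six-term sequences then give $\mathsf h(Z)=0$. Now (2) follows from (K1) and Proposition \ref{morita}.

If $G$ is unipotent, then $K$ is trivial, and the formula in (3) follows from Bott periodicity. The groups are finitely generated because $Y\cup\{\emptyset\}$ is a finite polyhedron, by Proposition \ref{tame}.

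If $A_n\to A$, any limit of the Lie algebras of the stabilizers of the $A_n$ lies in the Lie algebra of the stabilizer of $A$. Hence the union of the orbits of dimension at most $k$ is closed. By Lemma \ref{orbits}(1), each orbit of dimension $k$ is closed in the union of all orbits of dimension $k$. The stabilizers are connected nilpotent groups, hence liminary. So the filtration by orbit dimension has liminary subquotients.
\end{proof}

\begin{rmrk}
The groups in Theorem \ref{general} need not vanish. For $P=G$, the space $Y$ is a point and (2) is the Connes-Kasparov isomorphism. Vanishing requires knowledge of $Y(P)$, which we now obtain for positive structures.
\end{rmrk}

\section{The Wiener-Hopf compactification of a positive unipotent semigroup}

From now on $G$ is a simple group with a positive structure. In this section we regard $N=U_{\geq0}$ as a subsemigroup of $U$. Put
\[
X=\overline D\subset\mathcal F,\qquad X_0=\{x\in X:x\pitchfork o\}.
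\]
The set $X$ is the nonnegative part of the flag variety. We have $NX\subset X$, $X\cap Uo=No$ and $X_0=N^-\infty$. For $x\in\mathcal F$, define
\[
A_x=\{g\in U:g^{-1}x\in X\},\qquad T_x=\{g\in U:g^{-1}x\pitchfork o\}.
\]
The set $A_x$ is closed and $T_x$ is open. For $g\in U$ and $l\in L^\circ$,
\[
A_{go}=gN^{-1},\qquad A_{gx}=gA_x,\qquad A_{lx}=lA_xl^{-1}.
\]

\begin{lmma}\label{transverse}
\begin{enumerate}
\item[(1)] $\Omega X\subset X_0$.
\item[(2)] Each component of $T_x$ is either contained in $A_x$ or disjoint from it.
\item[(3)] $\Int A_x=A_x\cap T_x$.
\end{enumerate}
\end{lmma}

\begin{proof}
(1) This is a standard argument with dual domains. Let $\omega\in\Omega$ and $x\in X$. Choose $g_n\to e$ in $G$ with $g_nx\in D$. Since $\Omega D\subset D$, each point of $D$ is transverse to each point of the open set $\Omega^{-1}o$. For large $n$ this open set contains $g_n\omega^{-1}o$. Then $g_nx\pitchfork g_n\omega^{-1}o$, that is, $\omega x\pitchfork o$.

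(2) Let $C$ be a path in $T_x$ containing a point $g_0$ of $A_x$. Choose $x_n\in g_0D$ with $x_n\to x$. By compactness, $C\subset T_{x_n}$ for large $n$. Since $U$ fixes $\infty$, the connected set $C^{-1}x_n$ consists of flags transverse to both $o$ and $\infty$. It meets $D$, so it lies in $D$ by (P2). Passing to the limit gives $C\subset A_x$.

(3) The set $A_x\cap T_x$ is open by (2). Conversely, if $g\in\Int A_x$, then $g\omega\in A_x$ for some $\omega\in\Omega$. So $g^{-1}x\in\omega X\subset X_0$, by (1).
\end{proof}

\begin{lmma}\label{continuous}
The map $x\mapsto A_x$ from $X$ to $\mathcal C(U)$ is continuous.
\end{lmma}

\begin{proof}
Let $x_n\to x$ in $X$. As $X$ is closed, every cluster point of elements $g_n\in A_{x_n}$ lies in $A_x$. It remains to show that $g\omega^{-1}\in A_{x_n}$ for large $n$, whenever $g\in A_x$ and $\omega\in\Omega$. This suffices because $\omega$ can be taken arbitrarily close to $e$.

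Write $g\omega^{-1}=a^{-1}b$ with $a,b\in\Omega$. Since $N$ is path connected, there is a path $C$ in $g\omega^{-1}N^{-1}$ from $g\omega^{-1}$ to $a^{-1}$. We have $C^{-1}x\subset N\omega X\subset X_0$, so $C\subset T_x$. Hence $C\subset T_{x_n}$ for large $n$. But $a^{-1}\in A_{x_n}$, because $ax_n\in X$. By Lemma \ref{transverse}(2), $C\subset A_{x_n}$.
\end{proof}

\begin{lmma}\label{injective}
If $x,x'\in X$ and $A_x=A_{x'}$, then $x=x'$.
\end{lmma}

\begin{proof}
After translating by an element of $\Omega$, we may assume that $x,x'\in X_0$. Write $x=v\infty$ and $x'=v'\infty$ with $v,v'\in N^-$.

By (P1) and (P3), $vD\subset D$. So the set $J=\{g\in U:go\in vD\}$ is homeomorphic to $vD$, and is connected. Its closure contains $e$, since $o=vo\in vX$. Every flag in $vD$ is transverse to $v\infty=x$, so $J\subset T_x$. Also $e\in A_x\cap T_x$. Lemma \ref{transverse} now gives
\[
J\subset A_x\cap T_x=\Int A_x=\Int A_{x'}\subset T_{x'} .
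\]
Thus every flag in $vD$ is transverse to $x'$, as well as to $o$.

Put $w=v'^{-1}v$. The connected set $wD$ consists of flags transverse to $\infty$ and to $o$. It meets $D=\Omega^-\infty$, because $w\in U^-=\Omega^-(\Omega^-)^{-1}$. Hence $wD\subset D$, which means $w\Omega^-\subset\Omega^-$. Taking closures gives $w\in N^-$. By symmetry $w^{-1}\in N^-$, so $w=e$.
\end{proof}

\begin{thm}\label{flag}
For every positive structure, the map $x\mapsto A_x$ is a homeomorphism from the nonnegative part $X$ of the flag variety onto the Wiener-Hopf compactification $X(N)$. It is equivariant for $N$ and $L^\circ$, and it carries $X_0$ onto $X_0(N)$. Its inverse extends to a continuous $U$-equivariant injection $Y(N)\to\mathcal F$ with image $UX$.
\end{thm}

\begin{proof}
By Lemmas \ref{continuous} and \ref{injective}, the map is an embedding of the compact space $X$. It sends the dense subset $No$ onto $\{uN^{-1}:u\in N\}$, so its image is $X(N)$. By Lemma \ref{transverse}(3), $e\in\Int A_x$ exactly when $x\in X_0$.

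We have $Y(N)=U\cdot X(N)=\{A_x:x\in UX\}$. By \eqref{ore}, any two points of $UX$ are moved into $X$ by a single element of $U$. So $A_x\mapsto x$ is well defined on $Y(N)$. It is continuous on each of the open sets $gX_0(N)$, and these sets cover $Y(N)$.
\end{proof}

\begin{rmrk}
For split $G$, the space $X$ is Lusztig's totally nonnegative flag variety. For $G$ of tube type, $U$ is a Euclidean Jordan algebra, $N$ is its cone of squares, and $\mathcal F$ is its conformal compactification. The conformal map $x\mapsto(x-1)(x+1)^{-1}$ then carries $X$ onto $[-1,1]$, and we recover the theorem of \cite{Sun16}.
\end{rmrk}

Choose the maximal compact subgroup $K\subset G$ so that its Cartan involution preserves $L$, and put $M=K\cap L^\circ$. This group acts on $Y(N)$ by conjugation.

\begin{ppsn}\label{contract}
Let $M'$ be a closed subgroup of $M$, and let $E$ be a finite dimensional real representation of $M'$. Then $K^*_{M'}(Y(N)\times E)=0$.
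\end{ppsn}

\begin{proof}
Averaging over $M$ produces an $M$-fixed interior point in each of the cones defining $N$ and $N^-$. By (P2), there is an element $a\in\Omega$ which commutes with $M$. There is also a one-parameter semigroup $c(t)$ in $N^-$ which commutes with $M$ and satisfies $\chi^-(c(t))=t$, where $\chi^-$ is the analogue of $\chi$ for $N^-$.

For $\varphi\in C_0(N^-)$, put $\beta_t(\varphi)(v)=\varphi(c(t)v)$. Since $\chi^-$ is nonnegative and proper on $N^-$, each $\beta_t(\varphi)$ lies in $C_0(N^-)$, and $\|\beta_t(\varphi)\|\to0$ as $t\to\infty$. So $(\beta_t)_{0\leq t\leq\infty}$ is an $M$-equivariant homotopy from the identity to zero. By Theorem \ref{flag}, $X_0(N)$ is $M$-equivariantly homeomorphic to $N^-$. Therefore $K^*_{M'}(X_0(N)\times E)=0$.

The open sets $O_t=\delta_t(a)^{-1}X_0(N)$ are $M$-invariant and equivariantly homeomorphic to $X_0(N)$. By \eqref{ore}, they cover $Y(N)$, and $O_s\subset O_t$ when $t$ is large compared with $s$. The claim follows from the continuity of $K$-theory.
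\end{proof}

\begin{crlre}\label{vanishing}
The algebra $\W(N)$ is of type I and $KK$-contractible. It contains the ideal $\K$ of compact operators, $K_0(\W(N)/\K)=0$, and the Fredholm index is an isomorphism $K_1(\W(N)/\K)\to\Z$.
\end{crlre}

\begin{proof}
By Theorem \ref{general} and Proposition \ref{contract}, $\W(N)$ is of type I and its $K$-groups vanish. Separable algebras of type I satisfy the universal coefficient theorem \cite{RS87}, so $\W(N)$ is $KK$-contractible.

The orbit of $N^{-1}$ is dense and locally closed, hence open. It is free because $N\cap N^{-1}=\{e\}$. The corresponding ideal of $\W(N)$ is $p\,\K(L^2(U))\,p=\K$. The six-term sequence gives the remaining claims.
\end{proof}

Thus there are Fredholm matrices over the unitization of $\W(N)$ with any given index. Two such matrices are stably homotopic exactly when their indices agree.

\section{The nonnegative semigroup of the simple group}

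Let $S=G_{\geq0}$ be the closure of $N^-L^\circ N$ in $G$. The next lemma shows that $S$ is the closed semigroup generated by $N$, $N^-$ and $L^\circ$. For $G=SL_n(\R)$ it consists of the matrices all of whose minors are nonnegative.

\begin{lmma}
$S$ is a solid semialgebraic submonoid of $G$.
\end{lmma}

\begin{proof}
The set $S$ is semialgebraic, and $\Omega^-L^\circ\Omega$ is open in $G$ and dense in $S$. To see that $S$ is a semigroup, it suffices to prove $\Omega N^-\subset N^-L^\circ\Omega$.

Fix $u\in\Omega$ and let $v\in N^-$. By Lemma \ref{transverse}(1), $uv\infty\in X_0=N^-\infty$. So $uv=v'lu'$ with $v'\in N^-$, $l\in L$ and $u'\in U$, all depending continuously on $v$. The flag $u'^{-1}o=v^{-1}u^{-1}o$ is transverse to $v^{-1}o=o$, and therefore $u'o\pitchfork o$. For $v=e$ we have $l=e$ and $u'=u$. Since $N^-$ is connected, $l\in L^\circ$ and $u'\in\Omega$ for every $v$.
\end{proof}

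The group $Q^\circ=L^\circ U$ acts on $Y(N)$, with $U$ acting by translation and $L^\circ$ by conjugation. We have $G=KQ^\circ$ and $K\cap Q^\circ=M$.

\begin{thm}\label{reductive}
For every positive structure there is a $G$-equivariant homeomorphism
\[
Y(S)\cong G\times_{Q^\circ}Y(N).
\]
The algebra $\W(S)$ is of type I and $KK$-contractible.
\end{thm}

\begin{proof}
Multiplication identifies $U\times L\times U^-$ with a dense open set $\mathcal B\subset G$. Consider the continuous maps
\[
\rho:\mathcal C(G)\to\mathcal C(\mathcal B),\quad \rho(A)=A\cap\mathcal B,\qquad
j:\mathcal C(U)\to\mathcal C(\mathcal B),\quad j(C)=CL^\circ(N^-)^{-1}.
\]
The map $j$ is injective. By Lemma \ref{solid}(1), $\rho$ is injective on $Y(S)\cup\{\emptyset\}$. For $u\in U$ we have $\rho(uS^{-1})=j(uN^{-1})$.

Let $\overline Z$ be the closure of $\{uS^{-1}:u\in U\}$ in $\mathcal C(G)$, and put $Z=\overline Z\setminus\{\emptyset\}$. This set is $Q^\circ$-invariant, because $L^\circ S^{-1}=S^{-1}$. By compactness of $\overline Z$, the map $j^{-1}\rho$ is a $Q^\circ$-equivariant homeomorphism from $Z$ onto $Y(N)$. The compact set $K\overline Z$ contains the whole orbit of $S^{-1}$, so it is the closure of that orbit. Hence
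\[
G\times_{Q^\circ}Z=K\times_MZ\longrightarrow Y(S),\qquad [g,A]\mapsto gA,
\]
is continuous, proper and surjective.

We show that it is injective. Suppose $gA=A'$ with $A,A'\in Z$. As $A'$ has nonempty interior, we can choose $h\in A'\cap\mathcal B\cap g\mathcal B$. Then
\[
h=q'v'^{-1},\qquad g^{-1}h=qv^{-1},\qquad\text{with } q,q'\in Q^\circ\text{ and } v,v'\in N^-.
\]
The product form of $\rho(A')$ and $\rho(A)$ gives
\[
v'(N^-)^{-1}=\{w\in U^-:hw\in A'\}=\{w\in U^-:g^{-1}hw\in A\}=v(N^-)^{-1}.
\]
Since $N^-$ has no nontrivial units, $v=v'$. Therefore $g=q'q^{-1}\in Q^\circ$. This proves the first claim.

By Theorem \ref{general}, $\W(S)$ is of type I and
\[
K_i(\W(S))\cong K^i_K\big((K\times_MY(N))\times\mathfrak g/\mathfrak k\big)\cong K^i_M\big(Y(N)\times\mathfrak g/\mathfrak k\big).
\]
The last group vanishes by Proposition \ref{contract}. The universal coefficient theorem completes the proof.
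\end{proof}

\section{The index maps of a split group}

Let $G$ be split and let $\Theta$ consist of all the simple roots $\alpha_1,\dots,\alpha_r$. Let $\mathsf W$ be the Weyl group, with length function $\ell$, simple reflections $s_i$ and longest element $w_0$. Put $m=\ell(w_0)=\dim U$ and $U_w=U\cap wUw^{-1}$. Let $U_i=\{x_i(t):t\in\R\}$ be the root subgroup of $\alpha_i$, parametrized so that $x_i(t)\in N$ for $t\geq0$.

By \cite{Lus94}, the sets $N^-_w=N^-\cap QwQ$ are cells of dimension $\ell(w)$, and their closures are ordered by the Bruhat order. The dilations $\delta_t$ exhibit $N^-$ as the open cone over $\Lambda=\{v\in N^-:\chi^-(v)=1\}$. Hersh \cite{Her14} proved that the sets $\Lambda\cap N_w^-$, for $w\neq e$, are the cells of a regular CW decomposition of $\Lambda$.

\begin{thm}\label{bruhat}
There are ideals $\K=I_0\subset I_1\subset\dots\subset I_m=\W(N)$ with the following properties, where $I_{-1}=0$.
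\begin{enumerate}
\item[(1)] $I_k/I_{k-1}$ is Morita equivalent to $\bigoplus_{\ell(w)=m-k}C^*(U_w)$. Its $K$-theory is concentrated in degree $k$ modulo $2$, where it has a basis $\{e_w:\ell(w)=m-k\}$.
\item[(2)] The index map $K_k(I_k/I_{k-1})\to K_{k-1}(I_{k-1}/I_{k-2})$ sends $e_v$ to $\sum\pm e_w$, summed over the elements $w$ which cover $v$ in the Bruhat order. The signs are the incidence numbers of the augmented cellular complex of $\Lambda$.
\item[(3)] Compressing $\lambda(f)$ to $L^2(\overline{NU_i})$ defines a representation $\sigma_i$ of $\W(N)$. A square matrix $T$ over the unitization of $\W(N)$ is Fredholm if and only if $\sigma_1(T),\dots,\sigma_r(T)$ are invertible.
\end{enumerate}
\end{thm}

\begin{proof}
The $U$-orbits in $\mathcal F$ are the Bruhat cells $Uw\infty$, and $Uw\infty$ meets $X_0$ in $N^-_w\infty$. By Theorem \ref{flag}, the orbits in $Y(N)$ are therefore indexed by $\mathsf W$, with $Y_w\cong U/U_w\cong\R^{\ell(w)}$. The open set $X_0(N)$ meets every orbit, so the closure relations in $Y(N)$ are those in $N^-$, namely the Bruhat order. Let $I_k$ be the ideal attached to the open set $\bigcup_{\ell(w)\geq m-k}Y_w$. Then (1) follows from Proposition \ref{morita} and Theorem \ref{general}(2).

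By Theorem \ref{general}(2), the index maps are the connecting maps for the filtration of $Y(N)$ by orbit dimension. The inclusion $X_0(N)\cap Y_w\subset Y_w$ is an open embedding of $\R^{\ell(w)}$ into itself, so it induces an isomorphism in $K$-theory. By naturality, the connecting maps agree with those for the cell decomposition of $X_0(N)\cong N^-$. These are the coboundary maps of the augmented cellular complex of $\Lambda$. As $\Lambda$ is regular, their entries are $\pm1$ for covering pairs and $0$ otherwise. This proves (2).

As $t\to\infty$, the sets $x_i(t)N^{-1}$ increase and converge to $(\overline{NU_i})^{-1}$, while $x_i(t)o\to s_io=s_iw_0\infty$. So $(\overline{NU_i})^{-1}$ is a point of $Y_{s_iw_0}$. By Proposition \ref{morita}, $\sigma_i$ corresponds to the regular representation at this point. Every $w\neq w_0$ lies below some $s_iw_0$, so these $r$ orbits have dense union in $Y(N)\setminus Y_{w_0}$. Hence $\bigoplus_i\sigma_i$ is a faithful representation of $\W(N)/\K$. This algebra is not unital, since it has $C^*(U)$ as a quotient. So the representation remains faithful on the unitization, and (3) follows from Atkinson's theorem.
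\end{proof}

We close with the smallest noncommutative example. For $G=SL_3(\R)$, the group $U$ is the Heisenberg group and
\[
N=\left\{\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix}:a\geq0,\ b\geq0,\ 0\leq c\leq ab\right\}.
\]
Up to Morita equivalence, the four subquotients of $\W(N)$ are $\mathbb C$, two copies of $C_0(\R)$, two copies of $C_0(\R^2)$, and $C^*(U)$. The link $\Lambda$ is a disc with two vertices and two edges, and the index maps form the exact sequence
\[
0\longrightarrow\Z\longrightarrow\Z^2\longrightarrow\Z^2\longrightarrow\Z\longrightarrow0 .
\]

\end{document}
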